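\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title[A uniform proof of the Saito determinant formula]
{A uniform proof of the Saito determinant formula for Coxeter discriminant strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antoniou, Feigin and Strachan showed that the Saito metric of a finite Coxeter group,
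restricted to an intersection of mirrors, has a determinant which splits into linear
factors with explicit multiplicities. Their proof runs through the classification and
relies on computer algebra for $E_7$ and $E_8$. We give a short proof which treats all
groups and all strata at once. On a stratum of codimension $k$ we identify the determinant
with the $k$-th derivative of the discriminant polynomial along the identity field, and we
evaluate this derivative by the rules of Leibniz and Cramer.
\end{abstract}

\maketitle

\section{Introduction}

The orbit space of a finite Coxeter group carries a flat metric, found by K.~Saito
\cite{Saito,SYS}, on which Dubrovin built the polynomial Frobenius manifolds
\cite{Dub}. In the linear coordinates of the reflection representation the determinant of
this metric is proportional to the product of all the roots. Antoniou, Feigin and Strachan
\cite{AFS} discovered that the determinant still factorises after the metric is restricted
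to any stratum of the discriminant, and they asked for a uniform proof. The purpose of this
paper is to give one. We first set up the objects involved, keeping close to the notation
of \cite{AFS}.

Let $W$ be an irreducible finite Coxeter group of rank $n$ with Coxeter number $h$. It acts
on its complexified reflection representation $V$, preserving the bilinear form
$(\,,\,)$, and we fix orthonormal coordinates $x^1,\dots,x^n$. Let $\R$ be the root
system. A root $\alpha$ is also regarded as the linear function $(\alpha,x)$, whose kernel
is the mirror $\Pi_\alpha$. The mirrors form an arrangement $\A$. For any arrangement $\B$
we write $\I(\B)$ for a product of linear forms defining its hyperplanes, one for each
hyperplane. The sign $\sim$ means equality up to a \emph{non-zero} constant factor, and
$J(f^1,\dots,f^n)=\det(\partial f^a/\partial x^j)$.

Let $p^1,\dots,p^n$ be homogeneous basic invariants, so that
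$\CC[x]^W=\CC[p^1,\dots,p^n]$, with degrees $d_1\le\dots\le d_n$. We put
\[
e=\frac{\partial}{\partial p^n},\qquad
g^{ab}=\sum_{j=1}^n\frac{\partial p^a}{\partial x^j}\frac{\partial p^b}{\partial x^j}
\in\CC[p],\qquad \eta^{ab}=e(g^{ab}).
\]
The \emph{identity field} $e$ will also be viewed as a rational vector field on $V$.
Besides Chevalley's theorem we use the following classical facts about irreducible groups
(see \cite[Ch.~V, \S\S5,6]{Bou} or \cite[Ch.~3]{Hum} for the first two, and
\cite{Saito,SYS} for the third):
\begin{gather}
d_a<d_n=h\quad\text{for } a<n,\qquad |\A|=\tfrac12 nh, \label{degrees}\\
J(p^1,\dots,p^n)\sim\I(\A), \label{jacobian}\\
c:=\det(\eta^{ab})\ \text{ is a non-zero constant}. \label{nondeg}
\end{gather}
The last of them is what makes the next definition possible.

\begin{definition}
The \emph{Saito metric} is $\eta=\sum_{a,b}\eta_{ab}\,dp^a dp^b$, where $(\eta_{ab})$ is
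the inverse of the matrix $(\eta^{ab})$.
\end{definition}

We regard $\eta$ as a symmetric form on $V$ with polynomial coefficients. Another choice of
basic invariants multiplies $e$, and hence $\eta$, by a non-zero constant.

A \emph{stratum} is an intersection $D\subset V$ of mirrors. We denote its codimension by
$k$ and the restriction of $\eta$ to $D$ by $\eta_D$. The determinant $\det\eta_D$ is taken
in linear coordinates on $D$. The roots vanishing on $D$ form a root system $\R_D$ which
spans $D^\perp$. Let
\[
\R_D=\R_D^{(1)}\sqcup\dots\sqcup\R_D^{(l)}
\]
be its decomposition into irreducible components, and let $r_i$ and $h_i$ be the rank and
the Coxeter number of $\R_D^{(i)}$. Thus $\sum_i r_i=k$. Two arrangements are attached
to $D$:
\[
\A^D=\{\Pi\in\A\mid \Pi\supset D\},\qquad
\A_D=\{\Pi\cap D\mid \Pi\in\A\setminus\A^D\}.
\]
In the same way $\A^D_{\Pi_\gamma}$ stands for the restriction of $\A^D$ to a mirror
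$\Pi_\gamma\in\A^D$. Choose any roots $\gamma_i\in\R_D^{(i)}$ and define the polynomials
\[
\I_i=\I\big(\A_{\Pi_{\gamma_i}}\setminus\A^D_{\Pi_{\gamma_i}}\big)
\]
on $\Pi_{\gamma_i}$. No factor of $\I_i$ or of $\I(\A\setminus\A^D)$ vanishes identically
on $D$. The theorem to be proved is the following.

\begin{theorem}[{\cite[Theorem 1.3]{AFS}}]\label{main}
For every stratum $D$ and every choice of the roots $\gamma_i$ we have, on $D$,
\begin{equation}\label{mainformula}
\det\eta_D\sim \I(\A\setminus\A^D)^{2-k}\prod_{i=1}^l\I_i^{\,r_i}.
\end{equation}
\end{theorem}

The proof in \cite{AFS} has several parts. Types $A$, $B$ and $D$ are handled with
Landau--Ginzburg superpotentials. For the exceptional groups, limits of minors of the
contravariant metric are computed one type of stratum at a time up to codimension $3$, and
codimension $4$ is done in the thesis \cite{Ant}. The strata of $E_7$ and $E_8$ which
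remain are treated by computer. Brini and van Gemst \cite{BvG} have recently followed the
same plan for extended affine Weyl groups. We know of no other proof of
Theorem~\ref{main}.

Our argument centres on the discriminant polynomial
$\delta=\det(g^{ab})\sim\I(\A)^2$. Let $q_i$ be a basic invariant of highest degree for
the reflection group of $\R_D^{(i)}$, and let $P\sim\I(\A\setminus\A^D)$. We prove three
relations on $D$:
\begin{equation}\label{plan}
\det\eta_D\sim e^k(\delta),\qquad
e^k(\delta)\sim P^2\prod_{i=1}^l e(q_i)^{r_i},\qquad
e(q_i)\sim \frac{\I_i}{P},
\end{equation}
where $e^k$ means that $e$ is applied $k$ times. Together they give \eqref{mainformula}.

\begin{example}
Let us see what the first relation says for $\R=A_n$. The non-constant coefficients of
$f(T)=\prod_{j=1}^{n+1}(T-x_j)$, where $\sum x_j=0$, are basic invariants with $p^n=f(0)$,
and $\delta$ is proportional to the discriminant of $f$. Replacing $p^n$ by $p^n+\lambda$
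turns $\delta$ into a multiple of $\prod_w(f(w)+\lambda)$, where $w$ runs over the $n$
roots of $f'$. On a stratum $f=\prod_a(T-\xi_a)^{m_a}$, and $k$ of these roots are
located at the points $\xi_a$. The remaining roots $w_j$ satisfy
$\prod_j(\xi_a-w_j)\sim\prod_{b\ne a}(\xi_a-\xi_b)$. Taking the coefficient of $\lambda^k$
we find
\[
\det\eta_D\sim\prod_j f(w_j)\sim\prod_{a<b}(\xi_a-\xi_b)^{m_a+m_b},
\]
in agreement with \cite[Section 4.1]{AFS}.
\end{example}

The ideas behind \eqref{plan} have a history. The roots of the pencil
$\det(g^{ab}-\lambda\eta^{ab})$ are Dubrovin's canonical coordinates \cite{Dub}. Viewing
$\delta$ as a polynomial in $p^n$ goes back to Saito \cite{Saito} and underlies the
Lyashko--Looijenga morphism. In that setting Bessis \cite[Section 5]{Bes} finds the
multiplicity of the discriminant by passing to a parabolic subgroup, as we do in
Proposition~\ref{leibniz}, and Douvropoulos \cite{Dou} studies the morphism along the
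strata. Lemmas~\ref{count} and \ref{mirror} are known and are also used in \cite{AFS}; we
include their short proofs. What we add is the reduction of Theorem~\ref{main} to the
relations \eqref{plan} and their proof for an arbitrary stratum.

The paper is arranged as follows. In Section~\ref{sec:mult} we count hyperplanes in a
mirror and restate Theorem~\ref{main} in terms of Coxeter numbers. In
Section~\ref{sec:formula} we obtain the first two relations in \eqref{plan}. In
Section~\ref{sec:field} we obtain the third one and finish the proof.

\section{Multiplicities of the linear factors}\label{sec:mult}

This section is combinatorial. Only Lemma~\ref{count}, which is due to Orlik, Solomon and
Terao \cite{OST}, is needed for Theorem~\ref{main}.

\begin{lemma}\label{count}
Let $\B$ be the arrangement of mirrors of a root system, possibly reducible. Let $\gamma$
be a root, and let $h(\gamma)$ be the Coxeter number of the irreducible component
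containing it. Then $|\B_{\Pi_\gamma}|=|\B|-h(\gamma)+1$.
\end{lemma}

\begin{proof}
Scale the roots so that $(\alpha,\alpha)=2$ and take $\gamma$ to be positive. On the span
of the component of $\gamma$ the invariant form $\sum_{\alpha>0}(\alpha,x)^2$ is a multiple
of $(x,x)$. Taking traces and using \eqref{degrees} we see that the multiple is
$h(\gamma)$. At $x=\gamma$ this gives
\begin{equation}\label{trace}
\sum_{\alpha>0,\ \alpha\ne\gamma}(\alpha,\gamma)^2=2\big(h(\gamma)-2\big).
\end{equation}
For $X\in\B_{\Pi_\gamma}$ let $m_X$ be the number of mirrors containing $X$. Their roots
form a dihedral system, in which the component of $\gamma$ has Coxeter number $m_X$ (also
when $m_X=2$). Every positive root $\alpha\neq\gamma$ belongs to exactly one of these
systems. Counting these roots, and applying \eqref{trace} to each dihedral system, we get
\[
|\B|-1=\sum_X(m_X-1),\qquad h(\gamma)-2=\sum_X(m_X-2).
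\]
It remains to subtract the second equality from the first.
\end{proof}

Let $H\in\A_D$ be the kernel of a linear form $l_H$ on $D$. Then $H$ is itself a stratum,
and $H^\perp$ is the direct sum of the spans $U_j$ of the components of $\R_H$. The
hyperplane $D^\perp\subset H^\perp$ is spanned by roots, so it is the direct sum of the
spaces $D^\perp\cap U_j$. Hence it contains every $U_j$ except one, which it meets in
codimension $1$. In particular, all the roots of $\R_H\setminus\R_D$ lie in a single
component $\R_H^{(0)}$. We denote its Coxeter number by $h_H$. The next statement is
\cite[Theorem~2.5]{AFS}, and we prove it by essentially the same count.

\begin{proposition}\label{multiplicities}
On $D$ the right-hand side of \eqref{mainformula} is proportional to the polynomial
$\prod_{H\in\A_D}l_H^{\,h_H}$.
\end{proposition}

\begin{proof}
Each linear factor in \eqref{mainformula} restricts to a non-zero multiple of some $l_H$.
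Fix $H$, let $r$ be the rank of $\R_H^{(0)}$, and let $E$ be the set of $i$ with
$\R_D^{(i)}\subset\R_H^{(0)}$. Then $\sum_{i\in E}r_i=r-1$, and the systems $\R_D^{(i)}$
with $i\notin E$ are the other components of $\R_H$. By \eqref{degrees} the multiplicity of
$l_H$ in $\I(\A\setminus\A^D)|_D$ is
\[
\mu=|\A^H|-|\A^D|=\frac12\Big(rh_H-\sum_{i\in E}r_ih_i\Big).
\]
Its multiplicity in $\I_i|_D$ is $|\A^H_{\Pi_{\gamma_i}}|-|\A^D_{\Pi_{\gamma_i}}|$. By
Lemma~\ref{count} this equals $\mu-h_H+h_i$ for $i\in E$, and $\mu$ otherwise. The total
multiplicity is therefore
\[
(2-k)\mu+k\mu-\sum_{i\in E}r_i(h_H-h_i)=rh_H-(r-1)h_H=h_H.\qedhere
\]
\end{proof}

\section{The restricted Saito determinant and the discriminant}\label{sec:formula}

In this section we express $\det\eta_D$ through the polynomial $\delta=\det(g^{ab})$. Let
$\eta(x)$ denote the matrix of $\eta$ in orthonormal coordinates on $V$. Its characteristic
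polynomial turns out to be a shift of $\delta$.

\begin{lemma}\label{pencil}
For $p=p(x)$ and any $\lambda\in\CC$ we have
\begin{equation}\label{charpoly}
\delta(p^1,\dots,p^{n-1},p^n+\lambda)=c\,\det\big(\lambda+\eta(x)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $M=(\partial p^a/\partial x^j)$ and $N=(\eta^{ab})$, so that $(g^{ab})=MM^{T}$ and
$\eta(x)=M^{T}N^{-1}M$. Since $\deg g^{ab}=d_a+d_b-2<2h$, each $g^{ab}$ is at most linear
in $p^n$. So the left-hand side of \eqref{charpoly} is
\[
\det(MM^{T}+\lambda N)=c\,\det(\lambda+N^{-1}MM^{T})=c\,\det(\lambda+M^{T}N^{-1}M).
\qedhere
\]
\end{proof}

We record the resulting, well known, shape of $\delta$. It is homogeneous of degree $nh$ in
$x$, so by \eqref{degrees} every monomial of $\delta(p)$ other than $(p^n)^n$ has more than
$n$ factors and has degree less than $n$ in $p^n$. Comparing coefficients of $\lambda^n$ in
\eqref{charpoly} we get
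\begin{equation}\label{monic}
\delta=c\,(p^n)^n+\big(\text{monomials in $p^1,\dots,p^n$ with more than $n$ factors}\big),
\end{equation}
and $c^{-1}\delta$ is monic in $p^n$.

\begin{proposition}\label{derivative}
For any stratum $D$ of codimension $k$ we have $\det\eta_D\sim e^k(\delta)|_D$.
\end{proposition}

\begin{proof}
The derivative of an invariant along a root $\alpha$ vanishes on $\Pi_\alpha$. Hence at a
point $x\in D$ all the forms $dp^a$ vanish on $D^\perp$. In orthonormal coordinates adapted
to $V=D\oplus D^\perp$ the matrix $\eta(x)$ is thus block diagonal with blocks $\eta_D(x)$
and $0$. The right-hand side of \eqref{charpoly} becomes
$c\,\lambda^k\det(\lambda+\eta_D(x))$, and the coefficients of $\lambda^k$ give
$e^k(\delta)(x)=c\,k!\det\eta_D(x)$.
\end{proof}

To compute this derivative we use coordinates suited to $D$. Let $V_i$ be the span of
$\R_D^{(i)}$ and let $W_i$ be its reflection group. We extend functions on the summands of
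$V=D\oplus V_1\oplus\dots\oplus V_l$ to $V$ by orthogonal projection. Let
$q_{i,1},\dots,q_{i,r_i}$ be homogeneous basic invariants of $W_i$ on $V_i$, with
$q_i=q_{i,r_i}$ of the highest degree $h_i$. Let $z=(z^1,\dots,z^n)$ consist of linear
coordinates on $D$ and all the $q_{i,a}$. These polynomials freely generate the invariants
of $W_1\times\dots\times W_l$ on $V$, so that $p^a\in\CC[z]$. By \eqref{jacobian} for the
groups $W_i$ we have $J(z)\sim\I(\A^D)$, whence
\begin{equation}\label{defP}
P:=\det\Big(\frac{\partial p^a}{\partial z^j}\Big)=\frac{J(p)}{J(z)}
\sim\I(\A\setminus\A^D).
\end{equation}
The functions $e(z^j)$ form a column of the inverse of the matrix
$(\partial p^a/\partial z^j)$. Therefore $e$ is a derivation of the ring
$\mathcal{O}=\CC[z][P^{-1}]$. The elements of $\mathcal{O}$ are regular wherever $P\neq0$,
in particular at the generic points of $D$.

\begin{proposition}\label{leibniz}
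On $D$ we have $e^k(\delta)\sim P^2\prod_{i=1}^l e(q_i)^{r_i}$.
\end{proposition}

\begin{proof}
Let $\delta_i$ be the discriminant polynomial of $W_i$. Since $\delta\sim\I(\A)^2$, and
likewise for each $W_i$, we have $\delta\sim P^2\delta_1\cdots\delta_l$. Let
$\mm\subset\mathcal{O}$ be the ideal generated by all the $q_{i,a}$; its elements vanish on
$D$. Formula \eqref{monic} for the groups $W_i$ gives
\[
\delta\equiv c'P^2q_1^{r_1}\cdots q_l^{r_l}\pmod{\mm^{k+1}}
\]
with a constant $c'\neq 0$. Apply $e^k$ and use the Leibniz rule. Since
$e(\mm^{j+1})\subset\mm^{j}$, the error term is sent into $\mm$. The product
$q_1^{r_1}\cdots q_l^{r_l}$ has exactly $k$ factors, and any term in which one of them is
not differentiated lies in $\mm$. In the remaining $k!$ terms each factor is differentiated
once. Hence
\[
e^k(\delta)\equiv c'\,k!\,P^2e(q_1)^{r_1}\cdots e(q_l)^{r_l}\pmod{\mm}.\qedhere
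\]
\end{proof}

\section{The identity field near a stratum: Theorem \ref{main}}\label{sec:field}

It remains to find the functions $e(q_i)$ on $D$. We read them off from the polynomials
\[
K_\gamma=J(p^1,\dots,p^{n-1},\gamma),\qquad\gamma\in\R.
\]
The following lemma is attributed to K.~Saito in \cite[Remark 5]{Yos}.

\begin{lemma}\label{mirror}
On the mirror $\Pi_\gamma$ we have $K_\gamma\sim\I(\A_{\Pi_\gamma})$.
\end{lemma}

\begin{proof}
Up to a non-zero constant, $K_\gamma|_{\Pi_\gamma}$ is the Jacobian of the restrictions of
$p^1,\dots,p^{n-1}$ to $\Pi_\gamma$. The polynomial $c^{-1}\delta$ is monic in $p^n$ and
vanishes on $\Pi_\gamma$, so $p^n|_{\Pi_\gamma}$ is integral over the ring generated by
these restrictions. As $\CC[x]$ is integral over $\CC[p]$, the same is true of every
polynomial on $\Pi_\gamma$. Since $\dim\Pi_\gamma=n-1$, the $n-1$ restrictions are
algebraically independent, and so $K_\gamma|_{\Pi_\gamma}\neq0$.

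Let $\Pi_\beta\neq\Pi_\gamma$ be another mirror. At a point of $\Pi_\beta\cap\Pi_\gamma$
the gradients of $p^1,\dots,p^{n-1}$ are orthogonal to both $\beta$ and $\gamma$, hence
linearly dependent. So $\I(\A_{\Pi_\gamma})$ divides $K_\gamma|_{\Pi_\gamma}$. Both
polynomials have degree $|\A|-h+1$, by Lemma~\ref{count} and by \eqref{jacobian}
respectively.
\end{proof}

We now let a point approach $D$ inside the mirror.

\begin{proposition}\label{component}
On $D$ we have $P\,e(q_i)\sim\I_i$ for $i=1,\dots,l$.
\end{proposition}

\begin{proof}
Write $\gamma=\gamma_i$. By Cramer's rule the coefficient of $dp^n$ in the expansion of
$d\gamma$ in the forms $dp^a$ is $e(\gamma)=K_\gamma/J(p)$. Let us also expand $d\gamma$ in
the forms $dz^j$. As $\gamma$ is a function on $V_i$, only the forms $dq_{i,a}$ occur:
\[
d\gamma=\sum_{a=1}^{r_i}\frac{F_a}{J(z)}\,dq_{i,a},
\]
where $F_a$ is the Jacobian $J(z)$ with $q_{i,a}$ replaced by $\gamma$. Evaluating this on
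$e$ and using \eqref{defP} we obtain
\begin{equation}\label{expansion}
K_\gamma=P\sum_{a=1}^{r_i}F_a\,e(q_{i,a}).
\end{equation}
Here $F_a$ is a homogeneous polynomial on $D^\perp$ of degree $|\A^D|-\deg q_{i,a}+1$. For
$a=r_i$ this degree is
\[
\nu=|\A^D|-h_i+1=|\A^D_{\Pi_\gamma}|
\]
by Lemma~\ref{count}. For $a<r_i$ it exceeds $\nu$, by \eqref{degrees} for $W_i$.

Fix a vector $v\in D^\perp\cap\Pi_\gamma$ which lies on no mirror of $\A^D$ other than
$\Pi_\gamma$. Let $x\in D$ satisfy $P(x)\neq0$, and evaluate \eqref{expansion} at the point
$x+sv\in\Pi_\gamma$ for small $s$. On $\Pi_\gamma$ we have
$K_\gamma\sim\I(\A^D_{\Pi_\gamma})\,\I_i$ by Lemma~\ref{mirror}, and the $\nu$ linear
factors of $\I(\A^D_{\Pi_\gamma})$ vanish at $x$ but not at $v$. The functions
$e(q_{i,a})\in\mathcal{O}$ are regular at $x$. So we get
\[
C s^\nu\,\I_i(x+sv)=s^\nu F_{r_i}(v)\,P(x)\,e(q_i)(x)+O(s^{\nu+1}),
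\]
where $C\neq0$ depends on neither $x$ nor $s$. Dividing by $s^\nu$ and letting $s\to0$
gives $C\,\I_i=F_{r_i}(v)\,P\,e(q_i)$ on $D$. Finally, the constant $F_{r_i}(v)$ is
non-zero because $\I_i|_D\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{derivative}, \ref{leibniz} and \ref{component} we have, on $D$,
\[
\det\eta_D\sim e^k(\delta)\sim P^2\prod_{i=1}^l\Big(\frac{\I_i}{P}\Big)^{r_i}
=P^{2-k}\prod_{i=1}^l\I_i^{\,r_i}.
\]
In view of \eqref{defP} this is \eqref{mainformula}.
\end{proof}

Together with Proposition~\ref{multiplicities} this gives the second form of the result,
\cite[Theorems 2.7 and 2.8]{AFS}.

\begin{corollary}\label{coxeterform}
For every stratum $D$ we have $\det\eta_D\sim\prod_{H\in\A_D}l_H^{\,h_H}$. In particular,
$\eta_D$ is non-degenerate exactly on the complement of the hyperplanes of $\A_D$.
\end{corollary}

\section{Concluding remarks}

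The proof accounts for each part of formula \eqref{mainformula}. The factor $P^2$ is the
part of the discriminant which does not vanish identically on $D$. The exponent $r_i$ is
the multiplicity of the discriminant of $W_i$ at the origin of $V_i/W_i$. The ratio
$\I_i/P$ is, up to a constant, the component of the identity field of $W$ along the
identity field $\partial/\partial q_i$ of $W_i$.

We have not used the flatness of $\eta$, the Saito polynomials or the Frobenius
multiplication. The metric enters only through the definition $\eta^{ab}=e(g^{ab})$ and the
property \eqref{nondeg}. The non-vanishing of the constant in \eqref{mainformula}, which
for some exceptional strata was checked by computer in \cite{AFS}, comes out of the same
argument.

\end{document}
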